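\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\ind}{\mathbf{1}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\gb}{\beta}
\newcommand{\gd}{\delta}
\newcommand{\gep}{\varepsilon}
\newcommand{\go}{\omega}
\newcommand{\gD}{\Delta}
\newcommand{\tf}{\textsc{f}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title[Hierarchical pinning with site disorder: a short proof]{Hierarchical pinning with site disorder: A short proof of marginal relevance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lacoin proved that the critical point of the marginal hierarchical pinning model with site disorder satisfies $e^{-c_1/\gb^2}\le h_c(\gb)\le e^{-c_2/\gb}$ for small $\gb$. We give a short, self-contained proof based on moments at the annealed critical point. The upper bound comes from the inequality between arithmetic and geometric means, and the lower bound from three moments of a linear function of the environment. In a final, optional section we change this function and obtain the limit of $\gb\log h_c(\gb)$, which shows that the upper bound has the correct order.
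\end{abstract}

\maketitle

\section{The model and the results}

\subsection{Background and motivations}

A basic question about a disordered pinning model is whether weak disorder moves the critical point away from its annealed value. The Harris criterion predicts the answer except in one borderline case, called \emph{marginal}. Derrida, Hakim and Vannimenus \cite{DHV} predicted a shift in that case and supported the prediction with a model on a diamond lattice, with disorder on the bonds. Their model was studied rigorously in \cite{GLT}, where the marginal case remained open.

The first proof of a shift at marginality is due to Lacoin \cite{L}, for the variant in which the disorder sits on the sites. The bond model and the renewal model were treated next \cite{GLTm,GLTk}, and Berger and Lacoin \cite{BL} found the asymptotics of the logarithm of the shift for the renewal model. These later works use multilinear changes of measure and are considerably more technical. For the site model, \cite{L} contains the only proof we know of. Our purpose is to give a simpler one.

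\subsection{The model}

Let $s\ge2$ be an integer. For an integer $b\ge 2$, the diamond lattice of rank $n$ arises from a single edge after $n$ rounds of substitution, each of which turns every edge into $b$ parallel paths of length $s$. A polymer crosses the lattice and collects random rewards on the $s^n-1$ inner sites of a distinguished path. Its partition function obeys a recursion that makes sense for all real $b>1$, and as in \cite{L} we use this recursion as the definition. Throughout the paper we are in the marginal case
\[
b=\sqrt s,\qquad\text{so that}\qquad s/b=b\quad\text{and}\quad s/b^2=1 .
\]

Let $(\go_i)_{i\ge1}$ be i.i.d.\ under $\bbP$, with mean $0$, variance $1$ and $M(\gb):=\bbE[e^{\gb\go_1}]<\infty$ for all $\gb>0$. Put $A_i:=e^{\gb\go_i}/M(\gb)$ and $A:=A_1$. The sites $1,\dots,s^{n+1}-1$ consist of $s$ blocks of length $s^n-1$, separated by the sites $s^n,2s^n,\dots,(s-1)s^n$. If $Y_n$ is a function of the environment in the first block, $Y_n^{(j)}$ denotes the same function of the $j$-th block. We write $A^{(j)}:=A_{js^n}$, the rank being clear from the context. The partition function $R_n=R_n(\gb,h)$ is defined by $R_0=1$ and
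\begin{equation}\label{eq:rec}
R_{n+1}=\frac1b\Big(e^{(s-1)h}\prod_{j=1}^sR_n^{(j)}\prod_{j=1}^{s-1}A^{(j)}+b-1\Big).
\end{equation}
It is non-decreasing in $h$ and at least $1-1/b$. By induction, $\bbE R_n\le e^{h(s^n-1)}$ for $h\ge0$. We write $Z_n:=R_n(\gb,0)$, so that $\bbE Z_n=1$ and
\begin{equation}\label{eq:Z}
Z_{n+1}=\frac1b\,\Pi_n+1-\frac1b,\qquad \Pi_n:=\prod_{j=1}^sZ_n^{(j)}\prod_{j=1}^{s-1}A^{(j)} .
\end{equation}

Set $\gamma:=\Var A=M(2\gb)/M(\gb)^2-1$. Since $M(\gb)=1+\gb^2/2+o(\gb^2)$ as $\gb\searrow0$, we have $\gamma\sim\gb^2$ and $\bbE[A^m]\to1$ for every $m\ge 1$. We always take $\gb\le 1$ small enough that
\begin{equation}\label{eq:small}
\gb^2/2\le\gamma\le2\gb^2,\qquad 0\le\log M(\gb)\le\gb^2,\qquad \bbE[A(A-1)^2]\le1 .
\end{equation}

\subsection{The free energy}

Dropping the term $b-1$ in \eqref{eq:rec} shows that the sequence
\[
s^{-n}\Big(\bbE\log R_n-\frac{\log b}{s-1}-\log M(\gb)+h\Big)
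\]
is non-decreasing, and it is bounded above by Jensen's inequality. Hence the free energy $\tf(\gb,h):=\lim_ns^{-n}\bbE\log R_n$ exists, and
\begin{equation}\label{eq:finvol}
\tf(\gb,h)\ge s^{-n}\big(\bbE\log R_n-\log b-\log M(\gb)\big)\qquad\text{for all } h\ge0,\ n\ge0.
\end{equation}
(In \cite{L} the same number is introduced as the almost sure and $L^1$ limit of $s^{-n}\log R_n$. Only expectations are needed here.) The free energy is non-negative, non-decreasing in $h$, and zero for $h\le0$. The critical point is
\[
h_c(\gb):=\inf\{h:\tf(\gb,h)>0\}\ge0 .
\]

\subsection{Main result}

\begin{theorem}[Lacoin \cite{L}]\label{th:main}
Let $b=\sqrt s$. There are $c_1,c_2>0$ depending only on $s$, and $\gb_0>0$ depending on $s$ and on the law of $\go_1$, such that for $0<\gb\le\gb_0$
\[
\exp(-c_1/\gb^2)\le h_c(\gb)\le\exp(-c_2/\gb).
\]
\end{theorem}

The two bounds are proved in Sections \ref{sec:up} and \ref{sec:low}. No result from the literature is used.

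\begin{rem}[Comparison with the original proof]
The upper bound in \cite{L} follows the mean and the variance of $R_n$ together at $h>0$, through several stopping times, and ends with a concentration step. The lower bound tilts the environment by a level-dependent amount, analyses the nonlinear recursion for the tilted mean, and is then adapted from Gaussian to general laws. None of these steps appears here. They are replaced by the two linear recursions \eqref{eq:key} and \eqref{eq:w}, which hold for every law, and by a two-line bound on the variance at $h=0$.
\end{rem}

\begin{rem}[Origin of the ideas]
Inequality \eqref{eq:finvol} and the fractional moment iteration that ends the proof of Lemma \ref{lem:crit} are those of \cite{GLT,L}; see also \cite{T,DGLT}. Bounding a fractional moment by means of an event which is rare under $\bbP$ but not under the size-biased law is by now standard \cite{BL,JL,BCT,BTZ}, and the first-order chaos term is the usual first choice for defining that event (see the discussion in \cite{BCT}). Its coefficients are proportional to the shifts used in \cite{L}. For renewal models, upper bounds on $h_c$ were derived from estimates at the annealed critical point in \cite{Lm,BL}. We have not seen the argument of Lemma \ref{lem:up} elsewhere.
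\end{rem}

It was suggested in \cite{L} that the upper bound has the right order, and remarked that a heavier method would improve the exponent $2$ to $4/3$. The same two lemmas that give Theorem \ref{th:main} lead to a sharp answer, which to our knowledge is new.

\begin{theorem}\label{th:sharp}
Let $b=\sqrt s$ and $\kappa:=\frac{\pi}{s-1}\sqrt{s/2}$. Then $\lim_{\gb\searrow0}\gb\log h_c(\gb)=-\kappa\log b$.
\end{theorem}

This is proved in Section \ref{sec:sharp}, which plays no part in the proof of Theorem \ref{th:main}.

\section{The upper bound: arithmetic and geometric means}\label{sec:up}

\begin{proposition}\label{prop:up}
There is $c_2>0$ such that $h_c(\gb)\le\exp(-c_2/\gb)$ for small $\gb$.
\end{proposition}

By \eqref{eq:Z}, the variance $v_k:=\Var Z_k$ satisfies $v_0=0$ and
\begin{equation}\label{eq:v}
v_{k+1}=\frac{(1+v_k)^s(1+\gamma)^{s-1}-1}{s}\ \ge\ v_k .
\end{equation}

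\subsection{The effect of a positive $h$}

As long as $v_k$ is small, the difference $R_k-Z_k$ gains a factor close to $b$ at each step.

\begin{lemma}\label{lem:up}
For every $n\ge1$,
\[
\log h_c(\gb)\le3\log b-n\log b+sn\Big(\frac{b}{b-1}\,v_{n-1}+\log M(\gb)\Big).
\]
\end{lemma}

\begin{proof}
Let $h>0$ and $\gD_k:=R_k-Z_k$. Then $\gD_1\ge h\Pi_0/b>0$. For $k\ge1$, bound $e^{(s-1)h}$ from below by $1$ in \eqref{eq:rec}, expand $\prod_j(Z_k^{(j)}+\gD_k^{(j)})$, and discard the terms of order two or more in $\gD_k$. By the inequality between arithmetic and geometric means and $s/b=b$,
\[
\gD_{k+1}\ \ge\ \frac{\Pi_k}{b}\sum_{j=1}^s\frac{\gD_k^{(j)}}{Z_k^{(j)}}\ \ge\ b\,\Pi_k\prod_{j=1}^s\Bigg(\frac{\gD_k^{(j)}}{Z_k^{(j)}}\Bigg)^{1/s}.
\]
Since $\bbE\log A=-\log M(\gb)$, this gives
\begin{equation}\label{eq:key}
\bbE\log\gD_{k+1}\ge\bbE\log\gD_k+\log b+(s-1)\big(\bbE\log Z_k-\log M(\gb)\big).
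\end{equation}
From $\log z\ge1-1/z=(z-1)-(z-1)^2/z$ and $Z_k\ge1-1/b$ we get $\bbE\log Z_k\ge-\frac b{b-1}v_k$. Summing \eqref{eq:key} over $1\le k<n$,
\[
\bbE\log R_n\ge\bbE\log\gD_n\ge\log h+(n-2)\log b-(s-1)n\Big(\frac b{b-1}\,v_{n-1}+\log M(\gb)\Big).
\]
If $\log h$ exceeds the bound in the statement, the right-hand side exceeds $\log b+\log M(\gb)$, and $\tf(\gb,h)>0$ by \eqref{eq:finvol}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:up}}

By \eqref{eq:v} and \eqref{eq:small}, there is $C=C(s)$ such that $v_k\le\gb$ implies $v_{k+1}\le v_k+C\gb^2$. Hence $v_k\le\gb$ for all $k\le n:=\lfloor1/(C\gb)\rfloor$. With this $n$, Lemma \ref{lem:up} gives $\log h_c(\gb)\le-(\log b)/(C\gb)+O(1)$. \qed

\section{The lower bound: fractional moment and a linear statistic}\label{sec:low}

\begin{proposition}\label{prop:low}
There is $c_1>0$ such that $h_c(\gb)\ge\exp(-c_1/\gb^2)$ for small $\gb$.
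\end{proposition}

\subsection{A criterion for delocalization}

It suffices to find a random variable which is small under $\bbP$ and of order one under the size-biased law $Z_n\,\mathrm d\bbP$.

\begin{lemma}\label{lem:crit}
For every $K\ge1$ there is $\gd=\gd(K,s)\in(0,1)$ with the following property. Suppose that for some $n$ and some random variable $X$,
\begin{equation}\label{eq:test}
\bbE[Z_nX]=1,\qquad\bbE[Z_nX^2]\le K,\qquad\bbE[X^2]\le\gd .
\end{equation}
Then $\tf(\gb,h)=0$ for every $h\in[0,\gd]$ such that $\bbE R_n\le e^\gd$. In particular $h_c(\gb)\ge\gd s^{-n}$.
\end{lemma}

\begin{proof}
Let $p:=1/(4K)$. As $s>b$, there is $x\in(1-p,1)$ with $x^s+b-1<bx$. Taking first $\theta<1$ close to $1$, and then $\gd$ small, we can ensure that
\begin{equation}\label{eq:choice}
(e^\gd-p)^\theta+e^\gd(4\gd)^{1-\theta}\le x,\qquad e^{s\gd}x^s+(b-1)^\theta\le b^\theta x .
\end{equation}

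The event $G:=\{X>1/2\}$ has $\bbP(G)\le4\gd$. By the Cauchy--Schwarz inequality, $1=\bbE[Z_nX]\le\frac12+(K\,\bbE[Z_n\ind_G])^{1/2}$, so $\bbE[R_n\ind_G]\ge\bbE[Z_n\ind_G]\ge p$. H\"older's inequality on $G^c$ and on $G$ now gives
\[
\bbE[R_n^\theta]\le\bbE[R_n\ind_{G^c}]^\theta+\bbE[R_n]^\theta\,\bbP(G)^{1-\theta}\le(e^\gd-p)^\theta+e^\gd(4\gd)^{1-\theta}\le x .
\]
Finally, \eqref{eq:rec}, the subadditivity of $t\mapsto t^\theta$ and $\bbE[A^\theta]\le1$ yield
\[
\bbE[R_{k+1}^\theta]\le b^{-\theta}\big(e^{s\gd}\,\bbE[R_k^\theta]^s+(b-1)^\theta\big).
\]
By \eqref{eq:choice}, $\bbE[R_k^\theta]\le x<1$ for all $k\ge n$. Jensen's inequality gives $\bbE\log R_k\le0$ for these $k$, so $\tf(\gb,h)=0$. The last assertion follows from $\bbE R_n\le e^{hs^n}$.
\end{proof}

\subsection{The linear statistic}

We use the part of $Z_n-1$ that is linear in the variables $A_i-1$. It is given by $X_0=0$ and
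\begin{equation}\label{eq:X}
X_{k+1}=\frac1b\Big(\sum_{j=1}^sX_k^{(j)}+\sum_{j=1}^{s-1}\big(A^{(j)}-1\big)\Big).
\end{equation}

\begin{lemma}\label{lem:X}
Let $a_n:=\frac{s-1}s\,\gamma n$. Then $\bbE[X_n^2]=\bbE[Z_nX_n]=a_n$. If $a_n\ge1$, then also
\[
\bbE[Z_nX_n^2]\le K_0\,a_n^2,\qquad\text{where } K_0:=\frac{b(b+1)}{b-1}.
\]
\end{lemma}

\begin{proof}
The $2s-1$ summands in \eqref{eq:X} are independent and centered, so $\bbE X_k=0$ and $\bbE[X_k^2]=a_k$. Because $\Pi_k$ is a product of independent mean-one factors, the summands are also independent under the probability $\mathrm d\widetilde\bbP:=\Pi_k\,\mathrm d\bbP$. Under $\widetilde\bbP$, the variable $X_k^{(j)}$ has the law of $X_k$ under $Z_k\,\mathrm d\bbP$, and $A^{(j)}$ has the law of $A$ under $A\,\mathrm d\bbP$.

Write $w_k:=\bbE[Z_kX_k^2]$ and assume inductively that $\bbE[Z_kX_k]=a_k$. Using $\bbE[A(A-1)]=\gamma$ and \eqref{eq:small},
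\[
\widetilde\bbE X_{k+1}=\frac{sa_k+(s-1)\gamma}{b}=b\,a_{k+1},\qquad
\widetilde{\Var}\,X_{k+1}\le\frac{sw_k+s-1}{b^2}\le w_k+1 .
\]
By \eqref{eq:Z}, $Z_{k+1}\,\mathrm d\bbP=\frac1b\,\mathrm d\widetilde\bbP+(1-\frac1b)\,\mathrm d\bbP$. Hence $\bbE[Z_{k+1}X_{k+1}]=a_{k+1}$. If $k<n$ and $a_n\ge1$, we also get
\begin{equation}\label{eq:w}
w_{k+1}\le\frac{w_k+1+b^2a_{k+1}^2}{b}+\Big(1-\frac1b\Big)a_{k+1}\le\frac{w_k}b+(b+1)a_n^2 .
\end{equation}
Since $w_0=0$, summing the geometric series gives $w_n\le K_0a_n^2$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:low}}

Let $\gd=\gd(K_0,s)$ and let $n$ be the first integer with $a_n\ge1/\gd$. By \eqref{eq:small}, $n\le1+4/(\gd\gb^2)$. By Lemma \ref{lem:X}, the variable $X=X_n/a_n$ satisfies \eqref{eq:test}. Therefore $h_c(\gb)\ge\gd s^{-n}\ge\exp(-c_1/\gb^2)$. \qed

\medskip

This completes the proof of Theorem \ref{th:main}.

\section{Matching bounds: a statistic with weaker disorder}\label{sec:sharp}

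We now prove Theorem \ref{th:sharp}. In place of $X_n$ we use the partition function of a slightly damped environment. Its covariance with $Z_n$ reaches order one at a time when its own variance is still negligible.

\subsection{The variance recursion}

For $0<x\le1$ define $u_k=u_k(x)$ by $u_0=0$ and
\[
u_{k+1}=\frac{(1+u_k)^s(1+x)^{s-1}-1}{s}.
\]
This sequence increases to infinity, and $v_k=u_k(\gamma)$. Let $N(x,\gep):=\min\{k:u_k(x)\ge\gep\}$. The same recursion governs the directed polymer on the diamond lattice with $b=s$, for which Alberts, Clark and Koci\'c \cite{ACK} identified the threshold $\kappa$. We include a proof of the form of their result that we need.

\begin{lemma}\label{lem:N}
For every $\gep\in(0,1]$, $\lim_{x\searrow0}\sqrt x\,N(x,\gep)=\kappa$.
\end{lemma}

\begin{proof}
Write $N=N(x,\gep)$ and $\sigma:=\sqrt{2x/s}$. Since $u_k(x)\to0$ for fixed $k$, we have $N\to\infty$. For $k<N$, with implied constants depending only on $s$,
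\[
\tfrac{s-1}2\,u_k^2\ \le\ u_{k+1}-u_k=\tfrac{s-1}2\,(u_k^2+\sigma^2)\big(1+O(u_k+\sigma)\big).
\]
The inequality gives $\sum_{k<N}u_k^2=O(u_N)=O(1)$, so $\sum_{k<N}u_k=O(\sqrt N)$. The equality shows that $1\le(\xi^2+\sigma^2)/(u_k^2+\sigma^2)\le1+O(u_k+\sigma)$ for $\xi\in[u_k,u_{k+1}]$. By the mean value theorem,
\[
\arctan(u_{k+1}/\sigma)-\arctan(u_k/\sigma)=\tfrac{s-1}2\,\sigma\big(1+O(u_k+\sigma)\big).
\]
Summing over $k<N$ gives $\arctan(u_N/\sigma)=\frac{s-1}2\sigma N\big(1+O(N^{-1/2}+\sigma)\big)$. The left-hand side tends to $\pi/2$, so $\sigma N\to\pi/(s-1)$.
\end{proof}

\subsection{Proof of Theorem \ref{th:sharp}}

\emph{Upper bound.} Apply Lemma \ref{lem:up} with $n=N(\gamma,\gep)\sim\kappa/\gb$, for which $v_{n-1}<\gep$. Letting $\gb$ and then $\gep$ tend to zero gives $\limsup\gb\log h_c(\gb)\le-\kappa\log b$.

\medskip

\emph{Lower bound.} Fix $\lambda\in(0,1)$. Define $Z'_k$ and $\Pi'_k$ by \eqref{eq:Z} with each $A_i$ replaced by $A_i':=1+\lambda(A_i-1)$. As in \eqref{eq:v},
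\[
m_k:=\Cov(Z_k,Z'_k)=u_k(\lambda\gamma),\qquad\Var Z'_k=u_k(\lambda^2\gamma).
\]
Let $L:=(b+3)/(b-1)$, and fix $\gep\in(0,1)$ so small that
\begin{equation}\label{eq:eps}
\gep+b^{-3}\big((1+(L+2)\gep)^s(1+\gep)^{s-1}-1\big)\le L\gep .
\end{equation}
This is possible because the derivative of the left-hand side at $\gep=0$ is less than $1+(L+3)/b=L$.

Take $n:=N(\lambda\gamma,\gep)\sim\kappa/(\sqrt\lambda\,\gb)$. For every $\gep'\in(0,1]$ we have $N(\lambda^2\gamma,\gep')\sim\kappa/(\lambda\gb)$, which exceeds $n$ for small $\gb$. Hence $\Var Z'_n\to0$ as $\gb\searrow0$. For small $\gb$ we thus have $\Var Z'_k\le\gep$ for all $k\le n$, and also $\bbE[A(A'_1)^2]\le1+\gep$.

Put $w'_k:=\bbE[Z_k(Z'_k-1)^2]$, so that $\bbE[Z_k(Z'_k)^2]=1+2m_k+w'_k$. Using \eqref{eq:Z} and $\bbE[\Pi_k\Pi'_k]\ge1$, we get for $k<n$
\begin{align*}
w'_{k+1}&=\big(1-\tfrac1b\big)\Var Z'_{k+1}+b^{-3}\,\bbE\big[\Pi_k(\Pi'_k-1)^2\big]\\
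&\le\gep+b^{-3}\big(\bbE[\Pi_k(\Pi'_k)^2]-1\big)
\le\gep+b^{-3}\big((1+2\gep+w'_k)^s(1+\gep)^{s-1}-1\big).
\end{align*}
By \eqref{eq:eps} and induction, $w'_n\le L\gep$. Since $m_n\ge\gep$, the variable $X:=(Z'_n-1)/m_n$ satisfies \eqref{eq:test} for small $\gb$, with $K=L/\gep$ and $\gd=\gd(K,s)$.

It remains to choose $h$. Fix $q>b$. As $s/b=b$, there is $y_0\in(0,\gd]$ such that $\log\big((e^{sy}+b-1)/b\big)\le qy$ for $0\le y\le y_0$. For $h>0$ set $\rho_k:=h+\log\bbE R_k\ge h$. By \eqref{eq:rec}, $\rho_{k+1}\le h+q\rho_k$ whenever $\rho_k\le y_0$. With $h:=y_0(q-1)q^{-n-1}$, induction gives
\[
\rho_k\le h\,\frac{q^{k+1}-1}{q-1}\le y_0\qquad\text{for all }k\le n .
\]
So $h\le\gd$ and $\bbE R_n\le e^\gd$, and Lemma \ref{lem:crit} gives $h_c(\gb)\ge h$. Therefore
\[
\liminf_{\gb\searrow0}\gb\log h_c(\gb)\ge-\kappa\lambda^{-1/2}\log q .
\]
Letting $\lambda\nearrow1$ and $q\searrow b$ concludes the proof. \qed

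\end{document}
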